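\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}

\title{Quadrilateral-free graphs of deficiency two and the Ramsey numbers
$R(C_4,K_{1,m^2+2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $C_4$-free graph of minimum degree $d$ has at least $d^2-d+1$ vertices.
For $d\ge3$, the friendship theorem rules out equality, and Parsons ruled out
$d^2-d+2$ vertices in 1975. We treat the next order, which is attained by the
pentagon and by the line graph of the Petersen graph. We prove that for $d\ge5$
no such graph has $d^2-d+3$ vertices, with the single possible exception
$d=12$. The pairs of vertices without a common neighbour form disjoint cycles.
A congruence modulo $4$ in real cyclotomic fields concentrates an exact trace
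identity on one rational eigenvalue of these cycles, and two combinatorial
arguments exclude even and odd cycles in turn. As a consequence, Parsons's
bound improves to $R(C_4,K_{1,m^2+2})\le m^2+m+3$ for all $m\ge4$, $m\ne11$.
Equality holds whenever $m+1$ is a power of two, which gives a new infinite
family of exact Ramsey numbers.
\end{abstract}
\maketitle

\section{Introduction and main theorem}

All graphs are finite and simple. A graph is \emph{$C_4$-free} if any two
distinct vertices have at most one common neighbour. Suppose that such a graph
has $n$ vertices and minimum degree $d$. The paths of length two that start at
a given vertex end at distinct vertices, so
\[
n\ge d^2-d+1.
\]
We call $n-(d^2-d+1)$ the \emph{deficiency} of the graph.

The Ramsey number $R(C_4,K_{1,k})$ is the least $N$ such that every $C_4$-free
graph on $N$ vertices has a star $K_{1,k}$ in its complement. Equivalently,
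\[
\begin{gathered}
R(C_4,K_{1,k})\le N\quad\text{if and only if no $C_4$-free graph}\\
\text{on $N$ vertices has minimum degree at least $N-k$.}
\end{gathered}
\tag{1.1}
\]
The problem of determining these numbers goes back to Parsons [9], who proved
that
\[
R(C_4,K_{1,k})\le k+\lceil\sqrt k\,\rceil+1\qquad(k\ge2)
\tag{1.2}
\]
and found the exact values at $k=q^2$ and $k=q^2+1$ for prime powers $q$.
Burr, Erd\H{o}s, Faudree, Rousseau and Schelp showed that the numbers for stars
determine $R(C_4,T)$ for every tree $T$ [3]. Further infinite families of exact
values were found by Wu, Sun, Zhang and Radziszowski [11] and by Zhang, Chen
and Cheng [12,13]. Boza completed the table for $k\le38$ [2].

Just above a square, lower bounds can often be read off from polarity graphs,
and the difficulty lies in the upper bound. By (1.1), to lower (1.2) by one at
$k=m^2+\delta$, where $1\le\delta\le2m$, one must exclude a graph of minimum
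degree $m+1$ and deficiency $\delta$. Deficiency zero is excluded by the
friendship theorem of Erd\H{o}s, R\'enyi and S\'os [5], and deficiency one by
Parsons [9]. This is where the known values stop: for $q\ge4$ a power of two,
Zhang, Chen and Cheng determined $R(C_4,K_{1,(q-1)^2+t})$ for $t=-2,0,1$ [13].

Deficiency two is different in that it does occur. The pentagon has degree $2$
and $5$ vertices, and the line graph of the Petersen graph has degree $4$ and
$15$ vertices. For odd $d\ge5$ the handshake lemma gives a contradiction. For
even $d$, to our knowledge, the question has been open beyond the small degrees
covered by computer enumeration. Our main theorem answers it in every degree
but one.

\medskip
\textbf{Theorem 1.1.} Let $d\ge5$, and let $G$ be a $C_4$-free graph on
$d^2-d+3$ vertices with minimum degree at least $d$. Then
\[
\boxed{d=12.}
\]

We do not decide whether degree $12$ occurs; Section 7 records what the proof
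says about it. Together with the two earlier results, Theorem 1.1 shows that a
$C_4$-free graph of minimum degree $d\ge5$, $d\ne12$, has at least $d^2-d+4$
vertices. Its Ramsey form is the following.

\medskip
\textbf{Theorem 1.2.} For every integer $m\ge4$ with $m\ne11$,
\[
\boxed{R(C_4,K_{1,m^2+2})\le m^2+m+3.}
\]
Equality holds whenever $m+1$ is a power of two.

\medskip
The first three exact values are
\[
R(C_4,K_{1,51})=59,\qquad R(C_4,K_{1,227})=243,\qquad R(C_4,K_{1,963})=995.
\]
The inequality fails at $m=3$ because of the line graph of the Petersen graph.
The value of $R(C_4,K_{1,k})$ for general $k$ remains open.

In a graph as in Theorem 1.1, the pairs without a common neighbour form a
$2$-regular graph, which we call the \emph{deficiency graph}. The proof has
three parts.

\begin{enumerate}
\item The irrational eigenvalues of the deficiency graph contribute nothing to
the trace of the adjacency matrix. Exactly one rational eigenvalue does, and
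this forces $d=6$, $d=12$, or $d$ a perfect square.
\item If the deficiency graph has an even cycle, then a polynomial in its
adjacency matrix is an involutory automorphism of $G$. Counting the edges that
leave the fixed set shows that $d-3$ is a perfect square.
\item If all the cycles are odd, the trace identity produces a common neighbour
of two consecutive vertices on one of them, which is absurd.
\end{enumerate}

Several ingredients have a history. Playing the trace against the rationality
of eigenvalues is the method of Hoffman and Singleton [6] and of the spectral
proof of the friendship theorem. For graphs two vertices away from the Moore
bound, Kov\'acs [7] and Conde and Gimbert [4] used the cycle structure of the
defect and the irreducibility of the associated polynomials. The count in the
second part is modelled on Baer's analysis of involutions of projective
planes [1]. The lower bound in Theorem 1.2 comes from a subgraph of the polarity
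graph of [5], as do the lower bounds in [9,11,13]. The new points are
Lemma 2.1, which holds for all degrees and cycle lengths at once, and the
exclusion of the square degrees, which the trace condition alone leaves open.
No computer calculation is used.

\section{A cyclotomic lemma}

We use the following standard facts; see [10, Chapter 2]. Let $\zeta$ be a
primitive $r$th root of unity, $r\ge3$, and put $\mu=\zeta+\zeta^{-1}$. The
field $\mathbb Q(\mu)$ depends only on $r$ and has degree $\varphi(r)/2$. Its
ring of integers is $\mathbb Z[\mu]$. If $r$ is odd, then $2$ is unramified in
$\mathbb Q(\mu)$, so $\mathbb Z[\mu]/2\mathbb Z[\mu]$ has no nonzero nilpotent
element.

\medskip
\textbf{Lemma 2.1.} Let $e\ge3$ be an odd integer, let $\zeta$ be a root of
unity, and suppose that $\mu=\zeta+\zeta^{-1}$ is irrational. Then $e-\mu$ is
not a square in $\mathbb Q(\mu)$.

\medskip
\textbf{Proof.} Let $r$ be the order of $\zeta$, and let $g=\varphi(r)/2\ge2$.
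Suppose that $y^2=e-\mu$ with $y\in\mathbb Q(\mu)$. Then $y$ is an algebraic
integer, so $y\in\mathbb Z[\mu]$.

First let $4\mid r$. Then $-\zeta$ also has order $r$, so $-\mu$ is a conjugate
of $\mu$. The minimal polynomial of $\mu$ is therefore even. Hence every even
power of $\mu$ is an integer combination of the even powers in the
$\mathbb Z$-basis $1,\mu,\ldots,\mu^{g-1}$. If $y=\sum a_i\mu^i$, then
\[
y^2\equiv\sum a_i^2\mu^{2i}\pmod{2\mathbb Z[\mu]},
\]
so the coefficient of $\mu$ in $y^2$ is even. Its coefficient in $e-\mu$ is
$-1$, a contradiction.

Now let $4\nmid r$. One of $\pm\zeta$ has odd order, so $\zeta=\pm\eta^2$ for a
root of unity $\eta$ of odd order. Put $\lambda=\eta+\eta^{-1}$. Then
\[
\mu=\pm(\lambda^2-2).
\]
Since $\eta$ and $\eta^2$ have the same order,
$\mathbb Q(\lambda)=\mathbb Q(\mu)$. The ring of integers $\mathcal O$ of this
field has the $\mathbb Z$-basis $1,\lambda,\ldots,\lambda^{g-1}$. As $e$ is odd,
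\[
(y-1-\lambda)^2\equiv y^2+1+\lambda^2\equiv0\pmod{2\mathcal O}.
\]
There are no nonzero nilpotents modulo $2$, so
$y\equiv1+\lambda\pmod{2\mathcal O}$. Squaring gives
\[
e-\mu\equiv1+2\lambda+\lambda^2\pmod{4\mathcal O}.
\tag{2.1}
\]

If $\mu=2-\lambda^2$, then (2.1) says that $2\lambda+3-e\in4\mathcal O$. This
is false, since $\lambda$ is a basis element.

If $\mu=\lambda^2-2$, then $\zeta=\eta^2$ has odd order, and (2.1) says that
\[
2\lambda^2+2\lambda-(e+1)\in4\mathcal O.
\]
This is false for $g\ge3$. The only odd $r$ with $g=2$ is $r=5$, and there
$\mu^2=1-\mu$. Writing $y=a+b\mu$ with $a,b\in\mathbb Z$, we get
\[
e-\mu=a^2+b^2+b(2a-b)\mu.
\]
Thus $b(2a-b)=-1$, so $b=\pm1$ and $a=0$. This gives $e=1$, contrary to the
hypothesis. $\square$

\section{Regularity and the deficiency graph}

Throughout Sections 3--7, let $d\ge5$, and let $G$ be a $C_4$-free graph with
minimum degree at least $d$ on a vertex set $V$ of size
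\[
n=d^2-d+3.
\]
Write $A$ for its adjacency matrix, $\one$ for the all-ones vector, and
$J=\one\one^T$.

A vertex $x$ is the start of at least $(d-1)\deg x$ paths of length two, and
these have distinct ends other than $x$. Hence
\[
(d-1)\deg x\le n-1=d(d-1)+2.
\]
Since $d-1>2$, this gives $\deg x\le d$, so $G$ is $d$-regular. The order $n$
is odd, and therefore
\[
d\text{ is even},\qquad d\ge6.
\tag{3.1}
\]

Each vertex now has a common neighbour with exactly $d(d-1)=n-3$ other
vertices. Join two distinct vertices in the deficiency graph when they have no
common neighbour in $G$. This graph is simple and $2$-regular, so it is a
disjoint union of cycles, each of length at least three. From now on the word
\emph{cycle} refers to one of these. If $B$ is the adjacency matrix of the
deficiency graph, then
\[
\boxed{A^2=(d-1)I+J-B.}
\tag{3.2}
\]
Since $G$ is regular, $A$ commutes with $J$. By (3.2), it commutes with $B$.

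Orient each cycle, and let $\pi$ be the permutation of $V$ that sends every
vertex to its successor. Let $P$ be its permutation matrix, and let $M$ be its
order, which is the least common multiple of the cycle lengths. Then
$B=P+P^{-1}$. For $j\ge0$ put
\[
B_j=P^j+P^{-j}=p_j(B),
\]
where $p_j$ is the polynomial defined by $p_j(z+z^{-1})=z^j+z^{-j}$. The matrix
$A$ need not commute with $P$, but
\[
AB_j=B_jA\qquad(j\ge0).
\tag{3.3}
\]

A cycle of length $\ell$ contributes to $B$ the eigenvalues $\zeta+\zeta^{-1}$
with $\zeta^\ell=1$. In particular, the rational eigenvalues of $B$ lie in
$\{0,\pm1,\pm2\}$, and
\[
\begin{aligned}
-1\text{ is an eigenvalue of }B&\ \Longrightarrow\ 3\mid M,\\
1\text{ is an eigenvalue of }B&\ \Longrightarrow\ 6\mid M.
\end{aligned}
\tag{3.4}
\]

\section{The trace identity}

For each eigenvalue $\mu$ of $B$, put
\[
V_\mu=\{v\in\mathbb R^V:\ Bv=\mu v,\ \one^Tv=0\}.
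\]
The space $\mathbb R^V$ is the direct sum of $\mathbb R\one$ and the spaces
$V_\mu$, and $A$ preserves each summand. Let $t_\mu$ be the trace of $A$ on
$V_\mu$. Since $G$ has no loops,
\[
d+\sum_\mu t_\mu=\tr A=0.
\tag{4.1}
\]

\medskip
\textbf{Lemma 4.1.} There is exactly one eigenvalue $\mu_0$ of $B$ with
$t_{\mu_0}\ne0$, and one of the following holds:
\begin{enumerate}
\item[(a)] $\mu_0=-1$ and $d$ is a perfect square;
\item[(b)] $\mu_0=1$ and $d=6$;
\item[(c)] $\mu_0=2$ and $d=12$.
\end{enumerate}
Moreover, for every $j\ge0$,
\[
\boxed{\tr(AB_j)=d\,\bigl(2-p_j(\mu_0)\bigr).}
\tag{4.2}
\]

\medskip
\textbf{Proof.} By (3.2), $A^2$ acts on $V_\mu$ as the positive scalar
$d-1-\mu$. Hence
\[
t_\mu=k_\mu\sqrt{d-1-\mu}\qquad\text{for some }k_\mu\in\mathbb Z.
\tag{4.3}
\]
The space $V_\mu$ is cut out by linear equations over $\mathbb Q(\mu)$, so it
has a basis of vectors with entries in that field. The matrix of $A$ in this
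basis also has entries in $\mathbb Q(\mu)$. Thus $t_\mu\in\mathbb Q(\mu)$.

If $t_\mu\ne0$, then (4.3) shows that $d-1-\mu$ is a square in
$\mathbb Q(\mu)$. By (3.1), Lemma 2.1 applies with $e=d-1$. Hence
$\mu\in\{0,\pm1,\pm2\}$, and $d-1-\mu$ is a perfect square. The five
consecutive integers $d-3,\ldots,d+1$ are all at least $3$, so at most one of
them is a perfect square. It follows from (4.1) that exactly one trace
$t_{\mu_0}$ is nonzero, and that
\[
t_{\mu_0}=-d.
\]

Put $s=\sqrt{d-1-\mu_0}$, an integer with $s\ge2$. By (4.3), $s$ divides
$d=s^2+1+\mu_0$. Therefore $s$ divides $1+\mu_0$, which lies between $-1$
and $3$. Either $1+\mu_0=0$, or $1+\mu_0=s=2$, or $1+\mu_0=s=3$. These are the
cases (a), (b) and (c).

Finally, $B_j$ acts as $2$ on $\one$ and as $p_j(\mu)$ on $V_\mu$. Hence
\[
\tr(AB_j)=2d+\sum_\mu p_j(\mu)t_\mu=2d-d\,p_j(\mu_0).
\]
This proves the lemma. $\square$

\medskip
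Case (a) contains infinitely many degrees, and we exclude it by arguing inside
the graph.

\section{Even cycles}

\textbf{Lemma 5.1.} If some cycle has even length, then $d-3$ is a perfect
square.

\medskip
\textbf{Proof.} In this case $M$ is even, and $\sigma=\pi^{M/2}$ is an
involution. Its permutation matrix is
\[
P^{M/2}=\tfrac12B_{M/2},
\]
which commutes with $A$ by (3.3). Thus $\sigma$ is an automorphism of $G$.

Let $F$ be the set of fixed vertices of $\sigma$. It is the union of the cycles
whose length divides $M/2$. In particular it contains every odd cycle, and
there is at least one of these because $n$ is odd. Hence
$\emptyset\ne F\ne V$.

We make two observations. First, a common neighbour of two distinct vertices of
$F$ is unique, so it is fixed by $\sigma$ and lies in $F$. Second,
\[
\text{every vertex outside $F$ has exactly one neighbour in $F$.}
\tag{5.1}
\]
Indeed, let $x\notin F$. Then $x$ and $\sigma x$ are opposite vertices of an
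even cycle of length at least four. They are not consecutive on it, so they
have a unique common neighbour in $G$. Since $\sigma$ interchanges $x$ and
$\sigma x$, this neighbour is fixed. So $x$ has a neighbour in $F$, and by the
first observation it cannot have two.

We next show that the induced subgraph $G[F]$ is regular. Let $A_F$ and $B_F$
be the principal submatrices of $A$ and $B$ on $F$. Let $d_x$ be the degree of
$x$ in $G[F]$, and put $D=\operatorname{diag}(d_x)$. By the first observation,
\[
A_F^2=D-I+J-B_F,
\tag{5.2}
\]
where $I$ and $J$ now have order $|F|$. Since $F$ is a union of cycles, the
identity $AB=BA$ restricts to $A_FB_F=B_FA_F$. Applying this to $\one$ gives
\[
B_F(A_F\one)=2A_F\one.
\]
Thus each $d_x$ is the average of the values at the two vertices next to $x$ on
its cycle, and so $d_x$ is constant on each cycle. By (5.2), $A_F$ also commutes
with $D+J$. The $(x,y)$ entry of this relation is
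\[
(d_x-d_y)(1-A_{xy})=0.
\]
If two cycles in $F$ carried different degrees, every vertex of one would be
adjacent in $G$ to every vertex of the other, and $G$ would contain a $C_4$.
Hence $G[F]$ is regular, of degree $d'$ say.

Applying (5.2) to $\one$ gives
\[
|F|=d'^2-d'+3.
\]
Now count the edges of $G$ between $F$ and its complement. By (5.1),
\[
|F|\,(d-d')=n-|F|=(d-d')(d+d'-1).
\]
Since $F\ne V$, the factor $d-d'$ is nonzero. Therefore $|F|=d+d'-1$, that is,
\[
d=(d'-1)^2+3.
\]
This proves the lemma. $\square$

\section{Odd cycles}

\textbf{Lemma 6.1.} Suppose that $M$ is odd, and let $i$ be a positive integer
with $4i\equiv1\pmod M$. Then
\[
\tr(AB_{2i})=0.
\]

\medskip
\textbf{Proof.} We have
\[
\tr(AB_{2i})=2\,\#\{x\in V:\ x\text{ is adjacent to }\pi^{2i}x\text{ in }G\}.
\]
Suppose that some vertex $x$ is counted. For $j,l\in\mathbb Z$, put
\[
x_j=\pi^{ij}x,\qquad a(j,l)=A_{x_jx_l}.
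\]
Thus $a(0,2)=1$. The $(x_j,x_l)$ entry of $B_iA=AB_i$ reads
\[
a(j-1,l)+a(j+1,l)=a(j,l-1)+a(j,l+1).
\]
Take $l=j+1$. The terms $a(j+1,j+1)$ and $a(j,j)$ vanish because $G$ has no
loops, and we are left with
\[
a(j-1,j+1)=a(j,j+2).
\]
Hence $a(2,4)=a(1,3)=a(0,2)=1$, so $x_2$ is a common neighbour of $x_0$ and
$x_4$. But
\[
x_4=\pi^{4i}x=\pi x_0.
\]
The vertices $x_0$ and $x_4$ are therefore consecutive on a cycle, and by the
definition of the deficiency graph they have no common neighbour. This
contradiction proves the lemma. $\square$

\section{The remaining degree: $d=12$}

The lemmas above do not exclude case (c) of Lemma 4.1. There $p_j(2)=2$, so
(4.2) gives $\tr(AB_j)=0$ for every $j$, in agreement with Lemma 6.1. The
number $12-3$ is a square, so Lemma 5.1 gives no contradiction either.

What we do obtain is the following. Such a graph is $12$-regular on $135$
vertices. None of its edges joins two vertices of the same cycle, and in
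particular every edge lies in exactly one triangle.

This degree is known to be exceptional for a related reason. Mathon found a
divisible semiplane with $135$ points and $12$ points on each line [8]. Its
incidence matrix $N$ satisfies
\[
NN^T=11I+J-B,
\]
where $B$ is the adjacency matrix of $45$ disjoint triangles. The Gram equation
behind (3.2) therefore has a $0$--$1$ solution at $d=12$. Any proof of
nonexistence must use that $A$ is symmetric with zero diagonal.

\section{Completion of the proof}

\textbf{Proof of Theorem 1.1.} Suppose that $d\ne12$. Then case (a) or case (b)
of Lemma 4.1 holds. In case (a), $d$ is an even square with $d\ge16$, so $d-3$
is not a square. In case (b), $d-3=3$ is not a square either. By Lemma 5.1,
every cycle is odd, and so $M$ is odd.

In case (b), $1$ is an eigenvalue of $B$, and (3.4) gives $6\mid M$. This is a
contradiction.

In case (a), $-1$ is an eigenvalue of $B$, and (3.4) gives $3\mid M$. Choose
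$i>0$ with $4i\equiv1\pmod M$. Then $3\nmid2i$. With $\omega$ a primitive cube
root of unity,
\[
p_{2i}(-1)=\omega^{2i}+\omega^{-2i}=-1.
\]
By (4.2),
\[
\tr(AB_{2i})=3d>0,
\]
contrary to Lemma 6.1. Hence $d=12$. $\square$

\medskip
\textbf{Proof of Theorem 1.2.} Put
\[
d=m+1,\qquad k=m^2+2,\qquad N=m^2+m+3.
\]
Then $N=d^2-d+3$ and $N-k=d$. Since $d\ge5$ and $d\ne12$, Theorem 1.1 and (1.1)
give $R(C_4,K_{1,k})\le N$.

Now let $q=m+1$ be a power of two. Define a graph on the nonzero vectors of
$\mathbb F_q^2$ by joining $x$ and $y$ when
\[
x_1y_2+x_2y_1=1.
\]
The left-hand side vanishes for $x=y$, so there are no loops, and every vertex
has degree $q$. Two linearly independent vectors have exactly one common
neighbour, and two distinct proportional vectors have none. The graph is
therefore $C_4$-free.

Delete $q-3$ of the nonzero multiples of one fixed vector. No two of these have
a common neighbour, so each remaining vertex loses at most one neighbour. The
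resulting graph has
\[
(q^2-1)-(q-3)=q^2-q+2=N-1
\]
vertices, and its minimum degree is at least $q-1=(N-1)-k$. By (1.1),
$R(C_4,K_{1,k})>N-1$. Hence equality holds. $\square$

\medskip
The arguments of Sections 4--6 depend on the deficiency graph being a union of
cycles. From deficiency three onward its eigenvalues need not be cyclotomic,
and the method does not apply as it stands.

\section*{References}

\begin{enumerate}
\item R. Baer, ``Projectivities with Fixed Points on Every Line of the Plane,''
\emph{Bulletin of the American Mathematical Society} \textbf{52} (1946),
273--286.
\item L. Boza, ``Exact Values and Bounds for Ramsey Numbers of $C_4$ Versus a
Star Graph,'' arXiv:2409.12770.
\item S. Burr, P. Erd\H{o}s, R. J. Faudree, C. C. Rousseau and R. H. Schelp,
``Some Complete Bipartite Graph--Tree Ramsey Numbers,'' \emph{Annals of
Discrete Mathematics} \textbf{41} (1989), 79--89.
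\item J. Conde and J. Gimbert, ``On the Existence of Graphs of Diameter Two and
Defect Two,'' \emph{Discrete Mathematics} \textbf{309} (2009), 3166--3172.
\item P. Erd\H{o}s, A. R\'enyi and V. T. S\'os, ``On a Problem of Graph
Theory,'' \emph{Studia Scientiarum Mathematicarum Hungarica} \textbf{1} (1966),
215--235.
\item A. J. Hoffman and R. R. Singleton, ``On Moore Graphs with Diameters 2
and 3,'' \emph{IBM Journal of Research and Development} \textbf{4} (1960),
497--504.
\item P. Kov\'acs, ``The Non-existence of Certain Regular Graphs of Girth 5,''
\emph{Journal of Combinatorial Theory, Series B} \textbf{30} (1981), 282--284.
\item R. Mathon, ``Divisible Semiplanes,'' in C. J. Colbourn and J. H. Dinitz
(eds.), \emph{Handbook of Combinatorial Designs}, 2nd ed., Chapman \& Hall/CRC,
2007.
\item T. D. Parsons, ``Ramsey Graphs and Block Designs. I,''
\emph{Transactions of the American Mathematical Society} \textbf{209} (1975),
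33--44.
\item L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed.,
Springer, New York, 1997.
\item Y. Wu, Y. Sun, R. Zhang and S. P. Radziszowski, ``Ramsey Numbers of $C_4$
versus Wheels and Stars,'' \emph{Graphs and Combinatorics} \textbf{31} (2015),
2437--2446.
\item X. Zhang, Y. Chen and T. C. E. Cheng, ``Polarity Graphs and Ramsey
Numbers for $C_4$ versus Stars,'' \emph{Discrete Mathematics} \textbf{340}
(2017), 655--660.
\item X. Zhang, Y. Chen and T. C. E. Cheng, ``Some Values of Ramsey Numbers for
$C_4$ versus Stars,'' \emph{Finite Fields and Their Applications} \textbf{45}
(2017), 73--85.
\end{enumerate}

\end{document}
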